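\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[2D stationary MHD without smallness]
{Liouville-type theorems for the stationary MHD equations in 2D without smallness or integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study bounded solutions of the stationary incompressible MHD equations on the plane, with arbitrary positive viscosity and resistivity. We prove that a solution is constant if one of the two fields tends to zero at infinity while some component of the other stays away from zero. We also prove that a solution is constant if the two fields converge to parallel vectors of different lengths. No smallness, integrability, rate of convergence or finite Dirichlet integral is assumed. The proofs use a first-order system for the Bernoulli function and the ratio of the two fields, which is studied on parabolic stream tubes.
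\end{abstract}

\maketitle

\section{Introduction}

We consider the stationary incompressible magnetohydrodynamics (MHD) equations on $\R^2$,
\begin{equation}\label{MHD}
\left\{\begin{aligned}
&-\mu\Delta u+u\cdot\nabla u+\nabla\pi=b\cdot\nabla b,\\
&-\nu\Delta b+u\cdot\nabla b=b\cdot\nabla u,\\
&\dv u=\dv b=0.
\end{aligned}\right.
\end{equation}
Here $u$ is the velocity, $b$ the magnetic field and $\pi$ the total pressure. The viscosity $\mu>0$ and the resistivity $\nu>0$ are arbitrary. Locally bounded weak solutions are smooth, so we only speak of smooth solutions.

For $b=0$ these are the Navier--Stokes equations. In that case Gilbarg--Weinberger \cite{GW} showed that solutions with finite Dirichlet integral are constant, and Koch--Nadirashvili--Seregin--\v Sver\'ak \cite{KNSS} showed that bounded solutions are constant. Both proofs use the maximum principle for the vorticity, which the Lorentz force destroys.

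The analogous questions for \eqref{MHD} were raised by Wang--Wang \cite{WW}. They treated $u,b\in L^p$ with $2<p\le6$. They also treated bounded solutions, and solutions with finite Dirichlet integral, when $\|b\|_{L^1}$ is small. Wang \cite{W} allowed the velocity to grow, again under smallness assumptions on $b$. De Nitti--Hounkpe--Schulz \cite{DHS} exploited the drift-diffusion equation for the magnetic stream function. For solutions with finite Dirichlet integral, they replaced smallness by conditions such as $b\in L^2$, or $u\in BMO^{-1}$ and $b\in L^\infty$. In three dimensions, Li--Pan \cite{LP} and Wang--Yang \cite{WY} considered solutions for which one field tends to zero and the other to a nonzero vector, also with finite Dirichlet integral.

Each of these results requires some global integral to be finite. Our aim is to prove Liouville theorems for bounded solutions under purely qualitative conditions at infinity. The first concerns solutions with a limit.

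\begin{thm}\label{thm1}
Let $u_\infty,b_\infty\in\R^2$ be linearly dependent, with $|u_\infty|\ne|b_\infty|$. If $(u,b)$ solves \eqref{MHD} on $\R^2$ and
\[
(u,b)(x)\to(u_\infty,b_\infty)\quad\text{as }|x|\to\infty,
\]
then $(u,b)\equiv(u_\infty,b_\infty)$.
\end{thm}

This includes the two standard far fields: a uniform stream with no applied field, and a fluid at rest in a uniform field. In both of them, the dominant field need not be assumed to converge at all. Set
\[
\kappa=\frac{2\sqrt{\mu\nu}}{\mu+\nu}\in(0,1].
\]

\begin{thm}\label{thm2}
Let $(u,b)$ be a bounded solution of \eqref{MHD} on $\R^2$, and let $e$ be a unit vector. Then $u$ and $b$ are constant if one of the following holds as $|x|\to\infty$:
\begin{enumerate}
\item[(i)] $b\to0$ and $\liminf u\cdot e>0$;
\item[(ii)] $u-\alpha b\to0$ for some $\alpha\in(-\kappa,\kappa)$, and $\liminf b\cdot e>0$.
\end{enumerate}
\end{thm}

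\begin{rem}
Case (i) replaces the smallness of $\|b\|_{L^1}$ in \cite{WW} by decay with no rate, at the price of a nondegeneracy condition on $u$. It applies to $b\in L^p$ of any size, for every $p<\infty$. Case (ii) contains $u\to0$, and for $\mu=\nu$ it covers all sub-Alfv\'enic ratios $|\alpha|<1$. The dominant field may oscillate with large amplitude. Nothing is assumed on compact sets, where stagnation points, eddies and magnetic nulls are allowed. The nondegeneracy condition is related to that of Hamel--Nadirashvili \cite{HN} for the Euler equations. Without dissipation both cases are false, as shear flows show.
\end{rem}

\begin{rem}
We do not settle the Liouville problem for all bounded solutions, nor for all solutions with finite Dirichlet integral. In particular, our results do not cover non-parallel limits, or limits with $|u_\infty|=|b_\infty|$, such as zero.
\end{rem}

\begin{rem}
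Without a rate of decay, streamlines may drift far from straight lines, and the usual perturbation argument around the Oseen system \cite{Galdi,LP,WY} does not start. We use a stream function as a coordinate, as in the von Mises transformation. The Bernoulli function and the ratio of the two fields then satisfy a Cauchy--Riemann type system with the vorticity and the current (Lemma \ref{lem:system}). We show that the dissipation in a stream tube of width $r$ and length $r^2$ is $O(r)$ (Lemma \ref{lem:tube}). This is the critical bound for that system, and the proofs consist in improving it.
\end{rem}

\section{Preliminaries}

Constants $C,c>0$ may depend on $\mu,\nu$ and the solution, but not on scales, centres or auxiliary parameters unless a subscript says so. Fix $\eta\in C_c^\infty(-2,2)$ with $0\le\eta\le1$, $\eta=1$ on $[-1,1]$ and $(\eta')^2\le C\eta$. Put $\eta_R(\tau)=\eta(\tau/R)$.

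Throughout, $(u,b)$ is a bounded solution satisfying the following hypothesis: there are $\lambda\in(-\kappa,\kappa)$ and $a_\infty\in\R$ with $|1-\lambda a_\infty|\ne|a_\infty|$ such that, as $|x|\to\infty$,
\begin{equation}\label{H}
b-a_\infty(u+\lambda b)\to0,\qquad \liminf\,(u_1+\lambda b_1)>0 .
\end{equation}
After a rotation, this holds in each of our cases. In Theorem \ref{thm1}, choose $\lambda$ with $u_\infty+\lambda b_\infty\ne0$. In Theorem \ref{thm2}(i), take $\lambda=a_\infty=0$. In Theorem \ref{thm2}(ii), take $\lambda\in(-\alpha,\kappa)$ and $a_\infty=1/(\alpha+\lambda)$.

By interior estimates for the Stokes and Laplace equations \cite{Galdi}, all derivatives of $u,b,\pi$ of positive order are bounded. The momentum equation reads
\[
\dv(\pi I+S)=0,\qquad S=u\otimes u-b\otimes b-\mu\nabla u .
\]
Hence, by the solvability of the divergence equation \cite[Section III.3]{Galdi},
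\begin{equation}\label{pressure}
\int_B|\pi-\pi_B|^2\,dx\le C\int_B|S-S_0|^2\,dx
\end{equation}
for every disc $B$ and constant matrix $S_0$, where $\pi_B$ is the mean of $\pi$ on $B$. In particular $\pi\in BMO$ and $|\pi(x)|\le C\log(2+|x|)$.

Write $\nabla^\perp=(\p_2,-\p_1)$ and $\curl v=\p_2v_1-\p_1v_2$, and set
\[
u=\nabla^\perp\phi,\quad b=\nabla^\perp\psi,\quad \omega=\Delta\phi,\quad j=\Delta\psi,\quad
\Phi=\pi+\tfrac12\big(|u|^2-|b|^2\big).
\]
Since $u\cdot\nabla u=\frac12\nabla|u|^2-\omega\nabla\phi$, and likewise for $b$, we have
\begin{equation}\label{bern}
\nabla\Phi=\mu\nabla^\perp\omega+\omega\nabla\phi-j\nabla\psi .
\end{equation}
The equation for $\psi$ in the next lemma, and the case $\gamma=0$ of the identity, are the ones used in \cite{DHS}.

\begin{lem}\label{lem:energy}
We have $\nu j=u\cdot\nabla\psi$, and $j\to0$ at infinity. For every $\gamma\in\R$,
\begin{equation}\label{energy}
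\dv\big[\Phi\,(u+\gamma b)-\mu\omega\nabla(\phi+\gamma\psi)\big]=-\D_\gamma,\qquad
\D_\gamma=\mu\omega^2+\nu j^2+\gamma(\mu+\nu)\omega j .
\end{equation}
The form $\D_\gamma$ is positive definite when $|\gamma|<\kappa$.
\end{lem}

\begin{proof}
The induction equation says that $\nu j-u\cdot\nabla\psi$ is a constant $E$. By \eqref{H}, $u\cdot\nabla\psi=u_2b_1-u_1b_2\to0$, so $\nu j\to E$. Since $b$ is bounded, the mean of $j=\curl b$ on $B_R$ is $O(1/R)$. Thus $E=0$. To get \eqref{energy}, multiply \eqref{bern} by $u+\gamma b$ and use $b\cdot\nabla\phi=-u\cdot\nabla\psi=-\nu j$.
\end{proof}

We next modify $\phi+\lambda\psi$ on a compact set to make it increasing in $x_2$. Suppose that $|u+\lambda b|\le M$ on $\R^2$ and $u_1+\lambda b_1\ge2c_0>0$ outside $[-R,R]^2$. For $n\ge2M/c_0$ set
\[
\sigma=\phi+\lambda\psi+2M\eta_R(x_1)\int_{-\infty}^{x_2}\big(\eta_R-n^{-1}\eta_{nR}\big)\,d\tau,\qquad
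w=\nabla^\perp\sigma,\qquad \rho=|w|^2 .
\]
Then $w=u+\lambda b$ outside a compact set, and $w_1=\p_2\sigma\ge c_0$ everywhere. Define
\[
a=\frac{b\cdot w}{\rho},\qquad \beta=\frac{\nu j}{\rho},\qquad
W=\begin{pmatrix}\Phi\\ a\end{pmatrix},\qquad Z=\begin{pmatrix}\mu\omega\\ \beta\end{pmatrix}.
\]
Both $W$ and $Z$ are Lipschitz, and $|Z|$ is bounded and comparable to $|\omega|+|j|$. At infinity, $a\to a_\infty$ and $\beta\to0$.

\begin{lem}\label{lem:system}
Outside a compact set we have $b=aw-\beta\nabla\sigma$ and
\begin{equation}\label{system}
\nabla W_i=\nabla^\perp Z_i+(AZ)_i\,\nabla\sigma+q_i\,w,\qquad i=1,2,
\end{equation}
where
\[
A=\begin{pmatrix}(1-\lambda a)/\mu&-a\rho/\nu\\ -a/(\mu\rho)&(1-\lambda a)/\nu\end{pmatrix},\qquad
q=\beta\begin{pmatrix}-\lambda\omega-j\\ (\omega+\lambda j)/\rho\end{pmatrix}.
\]
\end{lem}

\begin{proof}
The vectors $\nabla\sigma$ and $w$ are orthogonal and have length $\sqrt\rho$. Outside a compact set $w\cdot\nabla\psi=\nu j$, so
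\begin{equation}\label{split}
\nabla\psi=a\nabla\sigma+\beta w,\qquad \nabla\phi=(1-\lambda a)\nabla\sigma-\lambda\beta w .
\end{equation}
This gives the formula for $b$. Inserting it in \eqref{bern} gives the case $i=1$. The divergence and the curl of the first identity in \eqref{split} are
\[
\nabla a\cdot\nabla\sigma=-w\cdot\nabla\beta+j-a\Delta\sigma,\qquad
\nabla a\cdot w=\nabla\beta\cdot\nabla\sigma+\beta\Delta\sigma .
\]
Since $\Delta\sigma=\omega+\lambda j$, these are the two components of the case $i=2$.
\end{proof}

Taking the curl of \eqref{system}, and its scalar product with $w$, we get outside a compact set
\begin{align}
\Delta Z&=w\cdot\nabla(AZ)-\dv(q\nabla\sigma),\label{curl}\\
w\cdot\nabla W&=\nabla\sigma\cdot\nabla Z+\rho q=\dv(Z\nabla\sigma)+w_1N.\label{along}
\end{align}
Here $N=(-\D_\lambda/w_1,0)$, so $|N|\le C|Z|^2$. Such formulas are read componentwise.

Now introduce the coordinates
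\[
Y=(t,s)=(x_1,\sigma(x)).
\]
This is a bi-Lipschitz diffeomorphism of $\R^2$, so Lebesgue norms and lengths of gradients in $x$ and in $Y$ are comparable. We have $dY=w_1dx$, $w\cdot\nabla=w_1\p_t$, $\p_{x_2}=w_1\p_s$, and
\[
w_1^{-1}\dv F=\p_t(F_1/w_1)+\p_s(F\cdot\nabla\sigma/w_1)
\]
for vector fields $F$. Put
\[
g^{11}=1/w_1,\qquad g^{12}=g^{21}=-w_2/w_1,\qquad g^{22}=\rho/w_1,\qquad V=W-g^{12}Z .
\]
Divide \eqref{along} and the $x_2$-component of \eqref{system} by $w_1$. We obtain, on all of $\R^2$,
\begin{align}
\p_tV&=\p_s(g^{22}Z)+N+f_1,\label{S1}\\
\p_sV&=\tilde AZ-\p_t(g^{11}Z)-2\p_s(g^{12}Z)+f_2,\label{S2}
\end{align}
with $f_1,f_2\in C_c^\infty$. The matrix $\tilde A=A+O(|\beta|)$ absorbs the term $qw_2/w_1$. If $A_0(\rho)$ denotes $A$ with $a$ replaced by $a_\infty$, then
\begin{equation}\label{A0}
\tilde A-A_0(\rho)\to0\quad\text{at infinity}.
\end{equation}
The determinant of $A_0(\rho)$ is $((1-\lambda a_\infty)^2-a_\infty^2)/(\mu\nu)\ne0$. Either $A_0(\rho)$ is diagonal or its off-diagonal entries have positive product, so it is diagonalizable over $\R$.

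Let $d(Y)=\max(|t|^{1/2},|s|)$, $Q_r(Y_0)=\{Y:d(Y-Y_0)<r\}$ and $Q_r=Q_r(0)$. Then $|Q_r|=4r^3$.

\begin{lem}\label{lem:tube}
For $r\ge1$,
\[
\sup_{Y_0}\int_{Q_r(Y_0)}|Z|^2\,dY\le Cr .
\]
If $(u,b)$ has a limit at infinity, the left side is $o(r)$ as $r\to\infty$.
\end{lem}

\begin{proof}
Choose a constant matrix $S_0$, a number $h_0$ and $\delta>0$ such that
\[
|S-S_0|+|\Phi-\pi-h_0|\le\delta\quad\text{outside a compact set}.
\]
Some $\delta$ always works. If $(u,b)$ has a limit, then $\nabla u\to0$ by interpolation, and every $\delta>0$ works.

Let $L=r^2$, $r\le k\le L$ and $\zeta=\eta_L(t-t_0)\eta_k(s-s_0)$, so that $|\nabla\zeta|^2\le C\zeta/k^2$. Test \eqref{energy}, for $\gamma=\lambda$, with $\zeta$. After Young's inequality,
\begin{equation}\label{tube1}
\int\zeta|Z|^2dY\le C\Big|\int\Phi\,\p_t\zeta\,dY\Big|+C\frac Lk+C
\le C\Big|\int\pi\,\p_t\zeta\,dY\Big|+C\delta k+C\frac Lk+C_\delta .
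\end{equation}

We compare the pressure in the thin tube with the pressure in a square of side comparable to $L$. Set
\[
\varphi=(\eta_L)'(t-t_0)\int_{-\infty}^{s-s_0}\Big(\eta_k-\frac kL\eta_L\Big)d\tau,\qquad
\varphi_0=\frac kL(\eta_L)'(t-t_0)\,\eta_L(s-s_0).
\]
Then $\p_t\zeta=\p_s\varphi+\varphi_0$. The function $\varphi$ has compact support, $|\nabla\varphi|\le C$ and $\int|\nabla\varphi|\le Ck$. The second component of the momentum equation gives
\[
\Big|\int\pi\,\p_s\varphi\,dY\Big|=\Big|\int\pi\,\p_{x_2}\varphi\,dx\Big|
\le\int|S-S_0||\nabla\varphi|\,dx\le C\delta k+C_\delta .
\]
The function $\varphi_0$ is bounded by $Ck/L^2$, is supported in a disc of radius $CL$, and satisfies $\int\varphi_0\,dY=0$. By \eqref{pressure}, $|\int\pi\varphi_0\,dY|\le C\delta k+C_\delta$ as well. Hence \eqref{tube1} yields
\[
\int_{Q_r(Y_0)}|Z|^2\,dY\le C\delta k+Cr^2/k+C_\delta .
\]
Take $k=r$ for the first assertion. For the second, take $\delta<1$ and $k=r/\sqrt\delta$, let $r\to\infty$, and then let $\delta\to0$.
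\end{proof}

We need some standard facts on the Oseen operator in the variables $(t,s)$.

\begin{lem}\label{lem:oseen}
Let $A_*$ be an invertible matrix that is diagonalizable over $\R$. Then $A_*\p_t-\Delta_Y$ has a fundamental solution $\Gamma$ with
\[
|\Gamma|\le Cd^{-1},\qquad |\nabla\Gamma|\le Cd^{-2}.
\]
For $1<m<p<\infty$, convolution with $\Gamma$ maps $L^m$ to $L^p$ if $\frac1p=\frac1m-\frac23$, and convolution with $\nabla\Gamma$ does so if $\frac1p=\frac1m-\frac13$. The operators $F\mapsto\p_t\Gamma*F$ and $F\mapsto\nabla^2\Gamma*F$ extend boundedly to $L^p$ for $1<p<\infty$.
\end{lem}

\begin{proof}
It suffices to treat a scalar $A_*=\gamma\ne0$. Then $\Gamma=\frac1{2\pi}e^{\gamma t/2}K_0(|\gamma||Y|/2)$, where $K_0$ is the modified Bessel function. For $|Y|\ge1$ and $l=0,1$, its asymptotics give $|\nabla^l\Gamma|\le C|Y|^{-(1+l)/2}e^{-cs^2/|Y|}$. Near zero, $\Gamma$ is logarithmic and $|\nabla\Gamma|\le C/|Y|$. The pointwise bounds follow. They imply $\Gamma\in L^{3,\infty}$ and $\nabla\Gamma\in L^{3/2,\infty}$, so the weak Young inequality applies. The last assertion follows from Lizorkin's multiplier theorem applied to $\xi_1/(i\gamma\xi_1+|\xi|^2)$ and $\xi_i\xi_l/(i\gamma\xi_1+|\xi|^2)$; see \cite[Section VII.4]{Galdi}.
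\end{proof}

The next lemma gains more integrability than the Sobolev embedding would.

\begin{lem}\label{lem:recover}
Suppose $Z\in L^m$ with $\frac32<m<3$, and let $\frac1p=\frac1m-\frac13$. Then there are constants $u_*,b_*,\pi_*$ such that $u-u_*$, $b-b_*$ and $\pi-\pi_*$ belong to $L^p$.
\end{lem}

\begin{proof}
Since $Z$ is bounded, $Z$ and $N$ belong to $L^m\cap L^\infty$. Also $N\in L^{m_0}$ for $\frac1{m_0}=\frac1m+\frac13$, because $2m_0\ge m$. By \eqref{S1} and \eqref{S2}, $(\p_t-\Delta_Y)V$ is the sum of an $L^{m_0}$ function, first derivatives of $L^m$ functions, and second derivatives of $L^p$ functions. Lemma \ref{lem:oseen} provides $V'\in L^p$ with $(\p_t-\Delta_Y)(V-V')=0$.

The symbol vanishes only at the origin, so the tempered distribution $V-V'$ is a polynomial. By \eqref{S1} and \eqref{S2}, its gradient is a sum of $L^p$ functions and derivatives of such functions, and is therefore zero. Thus $\Phi-\Phi_*\in L^p$ for some constant $\Phi_*$, and $a-a_\infty\in L^p$. By Lemma \ref{lem:system},
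\begin{equation}\label{align}
b-a_\infty w\in L^p,\qquad u-(1-\lambda a_\infty)w\in L^p .
\end{equation}

Write $\mathbf u=u_1+iu_2$, and similarly $\mathbf b,\mathbf w$, and let $\p=\frac12(\p_{x_1}-i\p_{x_2})$. The momentum equation is
\[
\p(\mathbf u^2-\mathbf b^2)=-2\bar\p(\Phi-\Phi_*+i\mu\omega).
\]
By the $L^p$ boundedness of the Beurling transform, $\mathbf u^2-\mathbf b^2$ is the sum of an $L^p$ function and an entire antiholomorphic function. The latter is bounded by the mean value property, hence constant. Since $(1-\lambda a_\infty)^2\ne a_\infty^2$, \eqref{align} shows that $\mathbf w^2-z_*\in L^p$ for some $z_*\in\mathbb C$. As $\operatorname{Re}\mathbf w\ge c_0$, we have $z_*=\mathbf w_*^2$ with $\operatorname{Re}\mathbf w_*\ge c_0$, and then $|\mathbf w-\mathbf w_*|\le|\mathbf w^2-z_*|/(2c_0)$. The claim follows from \eqref{align} and the definition of $\Phi$.
\end{proof}

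\section{Proof of Theorem \ref{thm1}}

By the scaling $(u,b)\mapsto\ell\,(u,b)(\ell x)$ we may assume that $w\to(1,0)$. Then $Z\to0$, $g^{il}\to\delta_{il}$ and $\tilde A\to A_*:=A_0(1)$. The main step is the following.

\begin{lem}\label{lem:integrable}
Under the assumptions of Theorem \ref{thm1}, $Z\in L^{12/7}(\R^2)$.
\end{lem}

\begin{proof}
All derivatives in this proof are taken in $Y$. Let $\delta\in(0,1)$. Let $0\le\chi\le1$ be smooth, equal to $0$ on a large disc and to $1$ near infinity. Eliminating $V$ from \eqref{S1} and \eqref{S2} gives
\begin{equation}\label{Zeq}
(A_*\p_t-\Delta)Z=\p_t(P^0Z)+\sum_{i,l}\p_i\p_l(P^{il}Z)+\p_s(\chi N)+\dv f,
\end{equation}
where $P^0=\chi(A_*-\tilde A)$, $P^{il}=\chi(g^{il}-\delta_{il})$ and $f\in C_c^\infty$. If the disc is large enough, then
\begin{equation}\label{small}
|P^0|+|P^{il}|\le\delta,\qquad \int_{Q_r(Y)}|\chi N|\le\delta^2r\quad\text{for all $Y$ and all }r>0 .
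\end{equation}
Indeed, the second bound holds for $r\ge r_0(\delta)$ by Lemma \ref{lem:tube}, and for $r\le r_0(\delta)$ because $N\to0$.

Let $\Gamma$ be as in Lemma \ref{lem:oseen}. The operator
\[
TF=\p_t\Gamma*(P^0F)+\sum_{i,l}\p_i\p_l\Gamma*(P^{il}F)
\]
has norm at most $C\delta$ on $L^3$ and on $L^{12/7}$. For the quadratic term we use Hedberg's argument \cite{Hed}. Let $|F|\le|\chi N|$, and let $\mathcal M$ be the maximal operator over the sets $Q_r(Y)$. Splitting the convolution at $d=r$ and using \eqref{small}, we get $|\nabla\Gamma|*|F|\le C(r\mathcal MF+\delta^2/r)$. Optimizing in $r$ gives the bound $C\delta(\mathcal MF)^{1/2}$. Hence
\begin{equation}\label{hedberg}
\|\nabla\Gamma*F\|_{L^3}\le C\delta\|F\|_{L^{3/2}}^{1/2}.
\end{equation}

\smallskip\noindent\emph{Step 1: $Z\in L^3$.}
Put $m(k)=\|Z\|_{L^3(Q_k)}$. Since $Z$ is bounded, Lemma \ref{lem:tube} gives $m(k)\le Ck^{1/3}$. Let $\zeta=\eta(4t/k^2)\eta(2s/k)$, with $k$ so large that $f$ is supported in $Q_{k/2}$. Multiplying \eqref{Zeq} by $\zeta$ and convolving with $\Gamma$, we find
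\begin{equation}\label{rep}
\zeta Z=T(\zeta Z)+\p_s\Gamma*(\zeta\chi N)+\Gamma*\dv f+\Gamma*(h_0+\dv h_1).
\end{equation}
Here $h_0,h_1$ vanish outside $Q_k\setminus Q_{k/2}$ and satisfy
\[
|h_0|\le Ck^{-2}|Z|+Ck^{-1}|\chi N|,\qquad |h_1|\le Ck^{-1}|Z| .
\]
By \eqref{small} and H\"older's inequality, $\int_{Q_k}|\chi N|\le Ck^{1/2}\|Z\|_{L^2(Q_k)}\le Ck\,m(k)$. So on $Q_{k/4}$ the last term of \eqref{rep} is bounded by
\begin{equation}\label{tail}
Ck^{-3}\int_{Q_k}|Z|+Ck^{-2}\int_{Q_k}|\chi N|\le Ck^{-1}m(k).
\end{equation}
Together with \eqref{hedberg}, this gives for $0<\theta\le\frac14$
\[
m(\theta k)\le C(\theta+\delta)\,m(k)+C_\delta .
\]
Fix $\theta$ with $C\theta\le\frac12\theta^{1/2}$. Then fix $\delta\le\theta$, also so small that $\|T\|\le\frac14$ on both spaces. Iterating, we obtain for large $k$
\[
m(k)\le\theta^{n/2}m(\theta^{-n}k)+2C_\delta\le C\theta^{n/6}k^{1/3}+2C_\delta .
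\]
Letting $n\to\infty$ and then $k\to\infty$ shows that $Z\in L^3$.

\smallskip\noindent\emph{Step 2: $Z\in L^{12/7}$.}
By Step 1 and \eqref{tail}, we can let $k\to\infty$ in \eqref{rep}. Write $\chi N=RZ$ with a matrix $R$ satisfying $|R|\le C|Z|$. Split $R=R'+R''$, where $\|R'\|_{L^3}$ is small and $R''$ is bounded with compact support. Then
\[
Z=TZ+\p_s\Gamma*(R'Z)+F_0,\qquad F_0=\p_s\Gamma*(R''Z)+\Gamma*\dv f\in L^3\cap L^{12/7}.
\]
For $p=3$ and $p=\frac{12}7$, H\"older's inequality and Lemma \ref{lem:oseen} give
\[
\|\p_s\Gamma*(R'F)\|_{L^p}\le C\|R'\|_{L^3}\|F\|_{L^p}.
\]
Thus $F\mapsto TF+\p_s\Gamma*(R'F)$ is a contraction on both spaces. Its Neumann series applied to $F_0$ converges in both, and by uniqueness in $L^3$ the sum is $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemmas \ref{lem:integrable} and \ref{lem:recover}, the functions $v=u-u_\infty$, $h=b-b_\infty$ and $\varpi=\pi-\pi_*$ belong to $L^4$. From \eqref{MHD},
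\[
\mu|\nabla v|^2+\nu|\nabla h|^2=\tfrac12\Delta\big(\mu|v|^2+\nu|h|^2\big)
-\dv\Big[\tfrac12\big(|v|^2+|h|^2\big)u+\varpi v-(v\cdot h)b\Big].
\]
Testing with $\eta_R(|x|)$, $R\ge1$, gives
\[
\int_{B_R}|\nabla u|^2+|\nabla b|^2\le\frac CR\int_{B_{2R}\setminus B_R}|(v,h,\varpi)|^2
\le C\|(v,h,\varpi)\|^2_{L^4(\R^2\setminus B_R)} .
\]
The right side tends to zero as $R\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

The coefficients $g^{il}$ are now far from constant, and we use energy methods. In case (i) the system behaves like a forward parabolic one. We control it far upstream, propagate the bound downstream, and reduce to Theorem \ref{thm1}. In case (ii) disturbances travel in both directions, and we use a compactness argument.

\subsection{Case (i)}

Here $\lambda=a_\infty=0$. Outside a compact set we have $w=u$ and
\begin{equation}\label{casei}
\begin{gathered}
|a|+|\beta|+|A-\diag(1/\mu,1/\nu)|\le C|b|,\\
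|\nabla A|\le C\big(|\nabla b|+|b||\nabla u|\big),\qquad |q|\le C|\beta||Z| .
\end{gathered}
\end{equation}
We start with a local estimate of second derivatives. As in \cite{WW,W}, it combines the vorticity equations with interpolation.

\begin{lem}\label{lem:enstrophy}
For every smooth $\zeta\ge0$ with compact support outside a sufficiently large disc,
\begin{equation}\label{enstrophy}
c\int\zeta^4\big(|\nabla Z|^2+|Z|^4\big)dx\le\frac12\int|AZ|^2\,w\cdot\nabla(\zeta^4)\,dx+C\int|\nabla\zeta|^4dx .
\end{equation}
\end{lem}

\begin{proof}
We may assume $|b|\le\delta$ on the support of $\zeta$, with $\delta$ small. Let $I_0$ be the first term on the right of \eqref{enstrophy}, and put
\[
X=\int\zeta^4|\nabla Z|^2,\qquad J=\int|\nabla\zeta|^4,\qquad I(v)=\int\zeta^4|\nabla v|^4 .
\]
Testing \eqref{curl} with $\zeta^4AZ$ and using \eqref{casei}, we get
\begin{equation}\label{ens1}
\begin{aligned}
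cX&\le I_0+C\int\big(\zeta^4|\nabla b|^2+\delta^2\zeta^4|\nabla u|^2+\zeta^2|\nabla\zeta|^2\big)|Z|^2\\
&\le I_0+C\big(I(u)+I(b)\big)^{1/2}\big(I(b)+\delta^4I(u)+J\big)^{1/2}.
\end{aligned}
\end{equation}
Let $v$ be divergence free, with $|v|\le M$ on the support of $\zeta$, and let $h=\curl v$. We have $\int\zeta^4h^4=-\int v\cdot\nabla^\perp(\zeta^4h^3)$. Young's inequality and the Calder\'on--Zygmund estimate for $\zeta v$ give
\[
I(v)\le CM^2\int\zeta^4|\nabla h|^2+CM^4J .
\]
Hence $I(u)\le C(X+J)$. Since $|\nabla j|\le C(|\nabla Z|+|j||\nabla u|)$, we also get
\[
I(b)\le C\delta^2\big(X+J+I(u)^{1/2}I(b)^{1/2}\big),
\]
and so $I(b)\le C\delta^2(X+J)$. Inserting these bounds in \eqref{ens1} and taking $\delta$ small proves the lemma.
\end{proof}

Take $\zeta=\eta_{r^2}(t-t_0)\eta_r(s-s_0)$ in \eqref{enstrophy}. By Lemma \ref{lem:tube}, for each $r\ge1$ we have $\int_{Q_r(Y_0)}|Z|^4\le C/r$ once $|Y_0|$ is large. Since $Z$ is Lipschitz,
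\begin{equation}\label{Zzero}
Z\to0\quad\text{at infinity}.
\end{equation}
Upstream, the sign of the transport term gives more. Let $\Pi_r=(-6r,-r)\times(-r,r)$ in the variables $(t,s)$.

\begin{lem}\label{lem:upstream}
After adding a constant to $\pi$, we have for all large $r$
\begin{equation}\label{upstream}
\sup_{\Pi_r}|W|\le C,\qquad \sup_{-6r<t<-r}\ \int_{-r}^r|W(t,s)|^2e^{-|s|/\sqrt r}\,ds\le C .
\end{equation}
\end{lem}

\begin{proof}
Let $\vartheta$ be smooth and nonincreasing, equal to $1$ on $(-\infty,-7]$ and to $0$ on $[-\frac12,\infty)$, with $\vartheta'<0$ on $[-6,-1]$. Use \eqref{enstrophy} with $\zeta=\vartheta(t/r)\eta_{r^2}(t)\eta_r(s)$. Then $\int|\nabla\zeta|^4\le C/r$. By Lemma \ref{lem:tube}, the transport term is at most $C/r-(c/r)\int_{\Pi_r}|Z|^2$. Therefore
\[
\int_{\Pi_r}|Z|^2\le C,\qquad \int_{\Pi_r}|\nabla Z|^2+|Z|^4\le C/r .
\]
By \eqref{system} and \eqref{along}, $\int_{\Pi_r}|\p_sW|^2\le C$ and $\int_{\Pi_r}|\p_tW|^2\le C/r$.

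Choose $t_r\in(-6r,-r)$ with $\int_{-r}^r|\p_sW(t_r,s)|^2ds\le C/r$, and put $W^r=W(t_r,0)$. Then, for $(t,s)\in\Pi_r$,
\[
|W(t_r,s)-W^r|^2\le C|s|/r,\qquad \int_{-r}^r|W(t,s')-W(t_r,s')|^2ds'\le C .
\]
Since $W$ is Lipschitz, both bounds in \eqref{upstream} follow with $W-W^r$ in place of $W$.

For $r\le r'\le2r$, comparing the integral bounds at $t=-3r$ gives $|W^r-W^{r'}|\le Cr^{-1/4}$. So $W^r$ has a limit $W^\infty$, and $|W^r-W^\infty|\le Cr^{-1/4}$. Both bounds therefore hold for $W-W^\infty$. The second component of $W^\infty$ is $a_\infty=0$, and we normalize $\pi$ so that the first vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}: case (i)]
We first show that $Z\in L^2$. Take the divergence of \eqref{system} and use \eqref{along} and \eqref{casei}. Outside a compact set,
\begin{equation}\label{Weq}
w\cdot\nabla W-\diag(\mu,\nu)\Delta W=w_1N+\dv F,\qquad |F|\le C|b||Z| .
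\end{equation}
To absorb the quadratic term $N$, let $K\ge1$ and
\[
H=\cosh(K\Phi),\qquad G(W)=H\,(1+K^2a^2)-1\ge0 .
\]
At infinity the Hessian of $G$ satisfies $G''(W)=K^2H(\diag(1,2)+o(1))$. Outside a compact set depending on $K$, we also have $K(|b|+|Z|)\le1$ by \eqref{Zzero}, and
\[
|G'(W)|\le CKH,\qquad |G'(W)|^2\le CK^2GH .
\]

Let $\vartheta_1$ be smooth and nondecreasing, equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$, with $(\vartheta_1')^2\le C\vartheta_1$. For a constant $\Lambda$ and large $r$ put
\[
\zeta=\vartheta_1(t/r)\exp\Big(-\frac{\Lambda t}r-\sqrt{1+\frac{s^2}r}\Big),\qquad
\mathcal X=\int\zeta H|\nabla W|^2dx,\qquad \mathcal Y=\int\zeta H|Z|^2dx .
\]
Since $\Phi$ grows at most logarithmically, $H$ and $G$ grow at most polynomially, and all integrals below converge. The exceptional compact sets contribute at most $C_K$, uniformly for large $r$.

Testing \eqref{Weq} with $\zeta G'(W)$ and using Young's inequality gives
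\begin{equation}\label{XY1}
cK^2\mathcal X\le CK\mathcal Y+\int G\Big(w\cdot\nabla\zeta+C\frac{|\nabla\zeta|^2}\zeta\Big)dx+C_K .
\end{equation}
For $t>-r$, the bracket is at most $\zeta(-c_0\Lambda/r+C/r+C\Lambda^2/r^2)$. We fix $\Lambda$ so that this is negative for large $r$. For $-2r<t<-r$, the bracket is at most $Cr^{-1}e^{-|s|/\sqrt r}$. By Lemma \ref{lem:upstream}, $G\le C_K|W|^2$ on $\Pi_r$, and the region $|s|<r$ contributes at most $C_K$. So does the region $|s|\ge r$, by the polynomial growth of $G$. Thus \eqref{XY1} becomes
\begin{equation}\label{XY2}
cK^2\mathcal X\le CK\mathcal Y+C_K .
\end{equation}

On the other hand, \eqref{system} gives $\rho AZ=\nabla\sigma\cdot\nabla W+w\cdot\nabla Z$ outside a compact set. Testing with $\zeta HZ$, we get
\[
c\mathcal Y\le C\int\zeta H|Z||\nabla W|\,dx-\frac12\int|Z|^2\,w\cdot\nabla(\zeta H)\,dx+C_K .
\]
Here $|\nabla H|\le KH|\nabla W|$ and $-\p_t\zeta\le\Lambda\zeta/r$, while $K|Z|\le1$ near infinity. Hence, for large $r$,
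\[
\mathcal Y\le C\mathcal X+C_K,
\]
with $C$ independent of $K$. Fixing $K$ large in \eqref{XY2}, we find that $\mathcal Y$ is bounded as $r\to\infty$. By Fatou's lemma, $Z\in L^2$.

Lemma \ref{lem:recover} now gives $u-u_*\in L^6$. Since $u$ is Lipschitz, $u\to u_*$ at infinity, and $u_*\ne0$ by hypothesis. Theorem \ref{thm1} applies with the limit $(u_*,0)$.
\end{proof}

\subsection{Case (ii)}

Here $a_\infty=1/(\alpha+\lambda)>0$ and $1-\lambda a_\infty=\alpha a_\infty$. Write
\[
\E(r)=\int_{Q_r}|Z|^2\,dY .
\]
The condition $|\alpha|<\kappa$ yields a Caccioppoli inequality with no error term from the compact set on which \eqref{system} fails.

\begin{lem}\label{lem:cacc}
Let $\bar W=(\bar\Phi,\bar a)$ be a constant vector with $\bar a$ sufficiently close to $a_\infty$. For large $k$ and $L\ge k$,
\begin{equation}\label{cacc}
\int_{|t|<L,\,|s|<k}|Z|^2\le C\int_{|t|<2L,\,|s|<2k}\Big(\frac{|\Phi-\bar\Phi||a-\bar a|+|Z|^2}L+\frac{|W-\bar W|^2}{k^2}\Big).
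\end{equation}
\end{lem}

\begin{proof}
The number $\gamma=\lambda-1/\bar a$ is close to $-\alpha$, so $\D_\gamma\ge c|Z|^2$ on $\R^2$. Test \eqref{energy} with $\zeta=\eta_L(t)\eta_k(s)$, after replacing $\Phi$ by $\Phi-\bar\Phi$. On the support of $\nabla\zeta$, \eqref{split} gives
\[
\bar a\,(u+\gamma b)=(\bar a-a)w+\beta\nabla\sigma,\qquad
\bar a\,\nabla(\phi+\gamma\psi)=(\bar a-a)\nabla\sigma-\beta w .
\]
Now use $|w\cdot\nabla\zeta|\le C/L$, $|\nabla\zeta|\le C\sqrt\zeta/k$ and Young's inequality.
\end{proof}

Let $\bar V_k(t)=\int V(t,s)\eta_k(s)\,ds\big/\!\int\eta_k(s)\,ds$. Integrating \eqref{S1} against $\eta_k$ gives, for $k\ge1$,
\begin{equation}\label{slice}
\sup_{|t|<4k^2}|\bar V_k(t)-\bar V_k(0)|\le C\Big(\frac{\E(2k)}k\Big)^{1/2}+C\,\frac{\E(2k)+1}k .
\end{equation}

\begin{lem}\label{lem:little}
As $r\to\infty$, $\E(r)=o(r)$ and $\int_{Q_r}|\nabla w|^2=o(r)$.
\end{lem}

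\begin{proof}
Fix $\Lambda\ge1$, and let $L=r^2$, $k=\Lambda r$ with $r\ge\Lambda$. Let $\bar\Phi$ be the first component of $\bar V_k(0)$. Cut $\Omega=(-2L,2L)\times(-2k,2k)$ into rectangles $I\times(-2k,2k)$ with $k\le|I|\le2k$. The first component of $V$ differs from $\pi$, and from $\Phi$, by a bounded function. By \eqref{pressure}, its mean square oscillation on each rectangle is bounded. By \eqref{slice} and Lemma \ref{lem:tube}, its $\eta_k$-weighted mean on each rectangle is within $C$ of $\bar\Phi$. Hence
\[
\int_\Omega|\Phi-\bar\Phi|^2\le CkL .
\]
Also $\int_\Omega|a-a_\infty|^2=o(kL)$ and $\int_\Omega|Z|^2\le Ck$. So \eqref{cacc}, with $\bar a=a_\infty$, gives $\E(r)\le o(r)+Cr/\Lambda$. Since $\Lambda$ is arbitrary, $\E(r)=o(r)$.

For $\zeta=\eta_L(t)\eta_k(s)$ we have $\|\nabla(\zeta w)\|_2^2=\|\dv(\zeta w)\|_2^2+\|\curl(\zeta w)\|_2^2$. Since $w$ is bounded and $\curl w=\omega+\lambda j$ outside a compact set,
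\[
\int_{Q_r}|\nabla w|^2\le C\big(\E(2k)+1\big)+C\int|\nabla\zeta|^2\le o(r)+Cr/\Lambda .
\]
This proves the second assertion.
\end{proof}

We conclude with a blow-up argument of the kind used for elliptic systems \cite{Gia}.

\begin{proof}[Proof of Theorem \ref{thm2}: case (ii)]
Suppose $Z\not\equiv0$, so that $\E(k)\ge c$ for large $k$. We claim that
\begin{equation}\label{decay}
\limsup_{k\to\infty}\frac{\E(\theta k)}{\E(4k)}\le C\theta^3,\qquad 0<\theta\le\tfrac12 .
\end{equation}
Given this, fix $\theta$ so small that $\E(4k)\ge(4/\theta)^2\E(\theta k)$ for all large $k$. Then $\E(r)\ge cr^2$ along a geometric sequence, which contradicts Lemma \ref{lem:tube}. Hence $\omega=j=0$, and $u,b$ are bounded and harmonic, thus constant. It remains to prove \eqref{decay}.

\smallskip\noindent\emph{Step 1: compactness.}
Let $\eps_k^2=\E(4k)/k$. Then $\eps_k\ge ck^{-1/2}$, and $\eps_k\to0$ by Lemma \ref{lem:little}. On $Q_2$ define
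\[
V^k(\tau,\xi)=\frac{V(k^2\tau,k\xi)-\bar V_k(0)}{\eps_k},\qquad Z^k(\tau,\xi)=\frac k{\eps_k}Z(k^2\tau,k\xi),
\]
so that $\|Z^k\|_{L^2(Q_2)}\le1$. By \eqref{curl}, $\Delta Z$ is the divergence of a field of size $O(|Z|)$, plus a function in $C_c^\infty$. Testing with $Z$ times a cut-off gives $\int_{Q_{2k}}|\nabla Z|^2\le C\E(4k)$. By \eqref{S2}, $\p_\xi V^k$ is bounded in $L^2(Q_2)$. By \eqref{slice} and Poincar\'e's inequality in $\xi$, so is $V^k$.

With coefficients evaluated at $(k^2\tau,k\xi)$, equations \eqref{S1}--\eqref{A0} become
\begin{align}
\p_\tau V^k&=\p_\xi(g^{22}Z^k)+o(1),\label{R1}\\
\p_\xi V^k&=A_0(\rho)Z^k-k^{-2}\p_\tau(g^{11}Z^k)-2k^{-1}\p_\xi(g^{12}Z^k)+o(1),\label{R2}
\end{align}
where $o(1)$ refers to the norm of $L^1(Q_2)$. Thus $V^k$ is bounded in $L^2_\tau H^1_\xi$, and $\p_\tau V^k$ is bounded in $L^1_\tau H^{-1}_\xi$. By the Aubin--Lions--Simon lemma \cite[Corollary 4]{Sim}, every sequence $k\to\infty$ has a subsequence along which $V^k\to V^*$ in $L^2(Q_2)$.

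\smallskip\noindent\emph{Step 2: the limit system.}
Let $M^k=g^{22}A_0(\rho)^{-1}$, evaluated at $(k^2\tau,k\xi)$. This is a smooth function of $w$. By Lemma \ref{lem:little}, $\p_\xi M^k\to0$ and $k^{-2}\p_\tau M^k\to0$ in $L^2(Q_2)$. Along a further subsequence, $M^k$ converges weakly-$*$ in $L^\infty$ to a matrix $M^*(\tau)$ that does not depend on $\xi$.

Multiply \eqref{R2} by $M^k$ and integrate by parts against a test function. This shows that $g^{22}Z^k-M^k\p_\xi V^k\to0$ in distributions. Moreover,
\[
M^k\p_\xi V^k=\p_\xi(M^kV^k)-(\p_\xi M^k)V^k\to\p_\xi(M^*V^*).
\]
Therefore \eqref{R1} gives
\begin{equation}\label{limit}
\p_\tau V^*=M^*(\tau)\,\p_\xi^2V^*\quad\text{in }Q_2 .
\end{equation}

Let $\mathcal J(y_1,y_2)=(y_2,y_1)$. Since
\[
A_0(\rho)^{-1}=-\frac1{a_\infty(1-\alpha^2)}\begin{pmatrix}\mu\alpha&\mu\rho\\ \nu/\rho&\nu\alpha\end{pmatrix}
\]
and $|\alpha|<\kappa$, we have
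\[
-M^ky\cdot\mathcal Jy=\frac{g^{22}}{a_\infty(1-\alpha^2)}\Big(\frac\nu\rho y_1^2+\alpha(\mu+\nu)y_1y_2+\mu\rho y_2^2\Big)\ge c|y|^2 .
\]
This inequality passes to $M^*$. Test \eqref{limit} with $\mathcal JV^*$ times the square of a cut-off, after mollifying in $\xi$. Because $\p_\tau V^*\cdot\mathcal JV^*=\p_\tau(V^*_1V^*_2)$, we obtain an interior $L^2$ bound for $\p_\xi V^*$ in terms of $V^*$.

All $\xi$-derivatives of $V^*$ also solve \eqref{limit}, so they are all bounded in $L^2(Q_{3/2})$. By the equation, so are their first $\tau$-derivatives. Hence $\p_\xi V^*$ and $\p_\xi^2V^*$, and then $\p_\tau V^*$, are bounded on $Q_1$. It follows that
\begin{equation}\label{lip}
\int_{Q_{2\theta}}|V^*-V^*(0)|^2\le C\theta^5,
\end{equation}
with $C$ independent of the subsequence.

\smallskip\noindent\emph{Step 3: proof of \eqref{decay}.}
Apply \eqref{cacc} with $(L,k)$ replaced by $(\theta^2k^2,\theta k)$ and with $\bar W=\bar V_k(0)+\eps_kV^*(0)$. This is allowed, since the second component of $\bar W$ tends to $a_\infty$. As $|W-V|\le C|Z|$, we get
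\[
\frac{\E(\theta k)}{\E(4k)}\le\frac C{\theta^2}\int_{Q_{2\theta}}|V^k-V^*(0)|^2+\frac C{\theta^2k^2}.
\]
Now \eqref{decay} follows from \eqref{lip} and the strong convergence of $V^k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DHS} N.~De Nitti, F.~Hounkpe and S.~Schulz, \emph{On Liouville-type theorems for the 2D stationary MHD equations}, Nonlinearity \textbf{35} (2022); arXiv:2103.00551.

\bibitem{Galdi} G.~P.~Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations. Steady-State Problems}, 2nd ed., Springer, 2011.

\bibitem{Gia} M.~Giaquinta, \emph{Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems}, Princeton University Press, 1983.

\bibitem{GW} D.~Gilbarg and H.~F.~Weinberger, \emph{Asymptotic properties of steady plane solutions of the Navier--Stokes equations with bounded Dirichlet integral}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{5} (1978), 381--404.

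\bibitem{HN} F.~Hamel and N.~Nadirashvili, \emph{A Liouville theorem for the Euler equations in the plane}, Arch. Ration. Mech. Anal. \textbf{233} (2019), 599--642.

\bibitem{Hed} L.~I.~Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. \textbf{36} (1972), 505--510.

\bibitem{KNSS} G.~Koch, N.~Nadirashvili, G.~Seregin and V.~\v Sver\'ak, \emph{Liouville theorems for the Navier--Stokes equations and applications}, Acta Math. \textbf{203} (2009), 83--105.

\bibitem{LP} Z.~Li and X.~Pan, \emph{Liouville theorem of the 3D stationary MHD system: for D-solutions converging to non-zero constant vectors}, NoDEA Nonlinear Differential Equations Appl. \textbf{28} (2021).

\bibitem{Sim} J.~Simon, \emph{Compact sets in the space $L^p(0,T;B)$}, Ann. Mat. Pura Appl. (4) \textbf{146} (1987), 65--96.

\bibitem{W} W.~Wang, \emph{Liouville-type theorems for the planar stationary MHD equations with growth at infinity}, arXiv:1903.05989.

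\bibitem{WW} W.~Wang and Y.~Wang, \emph{Liouville-type theorems for the stationary MHD equations in 2D}, Nonlinearity \textbf{32} (2019), 4483--4505.

\bibitem{WY} W.~Wang and G.~Yang, \emph{Liouville type theorems for the 3D stationary MHD and Hall-MHD equations with non-zero constant vectors at infinity}, arXiv:2404.18051.

\end{thebibliography}

\end{document}
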